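\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{roadmap}{Roadmap}
\numberwithin{equation}{section}

\title{Singular integrals on $C^{1,\omega}$ intrinsic graphs in Carnot groups of arbitrary step}
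\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every Carnot group, Calder\'on--Zygmund kernels satisfying the annular boundedness condition define $L^2$ bounded operators on intrinsic $C^{1,\alpha}$ graphs with mild decay at infinity. This was known in step $2$. We also determine how far the H\"older condition can be relaxed. If the group has step $s\ge2$ and the kernel has H\"older exponent $\beta$, the intrinsic gradient may have any modulus of continuity $\omega$ with
\[
\int_0^{1/2}\bigg(\frac{\omega(r)}{\sqrt{\log(1/r)}}\bigg)^{\beta/s}\frac{dr}{r}<\infty .
\]
This condition is necessary in free groups, and in the step $2$ groups that have the first Heisenberg group as a quotient. In all other step $2$ groups the necessary and sufficient condition is $\int_0^1\omega(r)^\beta\,dr/r<\infty$. As an application, we obtain non-removable sets for Lipschitz harmonic functions in groups of any step.
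\end{abstract}

\maketitle

\section{Introduction}

By the work of Calder\'on \cite{Cal}, Coifman, McIntosh and Meyer \cite{CMM} and David \cite{Dav}, smooth odd Calder\'on--Zygmund kernels give $L^2$ bounded singular integral operators (SIOs) on Euclidean Lipschitz graphs. For the Riesz kernel, this explains why subsets of Lipschitz hypersurfaces with positive area are not removable for Lipschitz harmonic functions; see \cite{NTV} for the converse.

The removability problem also makes sense for the sub-Laplacian of a Carnot group $\G$ of homogeneous dimension $Q$. Its critical dimension is $Q-1$ \cite{CM,CMT}, and the model hypersurfaces are the intrinsic graphs of Franchi, Serapioni and Serra Cassano \cite{FSS}. Here Lipschitz regularity is not always enough: Chousionis, Li and Young \cite{CLY} found an intrinsic Lipschitz graph in the first Heisenberg group $\He^1$ on which the Riesz transform is unbounded. On the positive side, Chousionis, F\"assler and Orponen \cite{CFO} treated compactly supported intrinsic $C^{1,\alpha}$ graphs in $\He^1$, for all kernels satisfying a cancellation condition called \emph{annular boundedness} (AB). F\"assler and Orponen \cite{FO} treated the Riesz kernel in $\He^1$ under a Dini condition on vertical oscillation.

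Chousionis, Li and Zhang \cite{CLZ} extended the theorem of \cite{CFO} to all groups of step $2$. They consider $\phi\in C^{1,\alpha}$ such that, for some $\theta,\gamma\in(0,1)$ and all points $p$ of the graph,
\begin{equation}\label{eq:CLZ}
|\phi_p(w)|\lesssim\|w\|^{1-\theta}\qquad\text{and}\qquad|\nabla^\phi\phi(w)|\lesssim\|w\|^{-\gamma},
\end{equation}
where $\phi_p$ describes the graph translated by $p^{-1}$. Their proof rests on a pointwise affine approximation of $\phi$, which they obtain only in step $2$. Such an approximation does fail in step $3$; see Example \ref{ex:engel}.

In this paper we remove the restriction on the step, and we find the optimal regularity and decay. We write $C^{1,\omega}(\W)$ for the intrinsically differentiable functions on a vertical hyperplane $\W$ whose intrinsic gradient is bounded and has modulus of continuity $O(\omega)$ on the graph. A $\beta$-CZ kernel is a $(Q-1)$-dimensional Calder\'on--Zygmund kernel with H\"older exponent $\beta$ in both variables. Following \cite{LNPV}, $\G$ is \emph{hypergenerated} if every hyperplane of the first layer generates a Lie algebra containing all the higher layers. Examples are $\R^n$ and $\He^n$, $n\ge2$. Precise definitions are in Section \ref{sec:prelim}.

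\begin{theorem}\label{thm:main}
Let $s\ge2$ and $0<\beta\le1$. Let $\G$ be a Carnot group of step at most $s$, equipped with any homogeneous norm. Let $\Sigma$ be the intrinsic graph of $\phi\in C^{1,\omega}(\W)$, where
\begin{equation}\label{eq:Ds}
\int_0^{1/2}\bigg(\frac{\omega(r)}{\sqrt{\log(1/r)}}\bigg)^{\beta/s}\frac{dr}{r}<\infty .
\end{equation}
Assume that at least one of the following holds for $\|w\|\ge2$:
\begin{align}
|\nabla^\phi\phi(w)|&\lesssim(\log\|w\|)^{\frac12-\frac s\beta},\label{eq:decay}\\
\sup_{p\in\Sigma}|\phi_p(w)|&\lesssim\|w\|(\log\|w\|)^{-a}\quad\text{with a fixed }a>1/\beta.\label{eq:growth}
\end{align}
Then the SIO of every $\beta$-CZ kernel satisfying AB is bounded in $L^2(\mu)$, for every $(Q-1)$-upper regular measure $\mu$ supported on $\Sigma$. If $\mu$ has compact support, neither \eqref{eq:decay} nor \eqref{eq:growth} is needed.

If $\G$ is hypergenerated, the exponent in \eqref{eq:decay} can be replaced by $-1/\beta$, and \eqref{eq:Ds} by
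\begin{equation}\label{eq:D1}
\int_0^1\omega(r)^\beta\,\frac{dr}{r}<\infty .
\end{equation}
\end{theorem}

Every kernel considered in \cite{CLZ} is a $\beta$-CZ kernel for some $\beta$. Taking $\omega(r)=r^\alpha$, we see that their theorem holds in all Carnot groups, and that for bounded gradients either half of \eqref{eq:CLZ} suffices. The norm need not be strongly homogeneous, and no separate assumption on the adjoint kernel is required.

We next discuss optimality. The condition AB is necessary even for uniform bounds on vertical hyperplanes (Section \ref{sec:ker}). Call $\omega$ \emph{$\beta$-admissible} for $\G$ if the SIO of every $\beta$-CZ kernel satisfying AB is bounded in $L^2(\mu)$ whenever $\mu$ is upper regular and has compact support in a $C^{1,\omega}$ intrinsic graph. Let $\F_s$ be the free Carnot group of rank $2$ and step $s$, so that $\F_2=\He^1$.

\begin{theorem}\label{thm:sharp}
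Let $s\ge2$ and $0<\beta\le1$.
\begin{enumerate}
\item[(i)] In any Carnot group, every $\beta$-admissible modulus satisfies \eqref{eq:D1}.
\item[(ii)] If $\F_s$ is a graded quotient of $\G$, every $\beta$-admissible modulus satisfies \eqref{eq:Ds}.
\item[(iii)] Let $\eta>0$ be non-increasing, with $\limsup_{t\to\infty}\eta(t)(\log t)^{s/\beta-1/2}=\infty$. Then in $\F_s$ there is a smooth $\phi\in C^{1,1}(\W)$ with $|\nabla^\phi\phi(w)|\le\eta(\|w\|)$, and a $\beta$-CZ kernel satisfying AB whose SIO is unbounded in $L^2$ of the surface measure of the graph.
\end{enumerate}
\end{theorem}

A group which is not hypergenerated has $\He^1$ as a graded quotient (Lemma \ref{lem:dich}). The two theorems therefore give the following characterization, which covers every group of step $2$.

\begin{corollary}\label{cor:char}
If $\G$ is hypergenerated, then $\omega$ is $\beta$-admissible if and only if \eqref{eq:D1} holds. If $\G$ is free of step $s\ge2$, or has step $s=2$ and is not hypergenerated, then $\omega$ is $\beta$-admissible if and only if \eqref{eq:Ds} holds.
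\end{corollary}

For instance, a modulus equal to $(\log(1/r))^{-a}$ near $0$ is $1$-admissible in $\He^1$ exactly when $a>3/2$, and in $\He^n$, $n\ge2$, exactly when $a>1$. We do not determine the exact condition in the remaining groups, such as the Engel group. Optimality also refers to the whole class of kernels, and we do not claim it for the Riesz kernel alone; see \cite{DS} for a discussion of that kernel on Lipschitz graphs in $\He^n$. Theorem \ref{thm:main} does apply to the Riesz kernel, and it gives the following.

\begin{corollary}\label{cor:rem}
Let $\G$ be a Carnot group of step at most $s$, with $s\ge2$ and $Q\ge3$. Let $\phi\in C^{1,\omega}(\W)$, where $\omega$ satisfies \eqref{eq:Ds} with $\beta=1$; for example, $\omega(r)=r^\alpha$. Then no closed subset of the graph of $\phi$ with positive $(Q-1)$-dimensional Hausdorff measure is removable for Lipschitz harmonic functions.
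\end{corollary}

As in \cite{CFO,CLZ}, we use the $T1$ theorem and compare the graph with vertical hyperplanes. The new ingredient is Proposition \ref{prop:flat}, an affine approximation that holds on average over points and scales. We prove it with a martingale whose cells are thin boxes, tilted at each generation towards the current average of the gradient. Measuring flatness by vertical translations goes back to \cite{NY,FO}. Anisotropic boxes were used by Naor and Young \cite{NY} in $\He^1$, where the rate $N^{-1/4}$ in Proposition \ref{prop:flat} corresponds to their $L^4$ inequality. Verzellesi \cite{Ver} recently used anisotropic dilations of free groups to prove the blow-up theorem for sets of finite perimeter. Our examples in $\F_s$ build on the multiscale bumps of \cite{NY} and the stopping argument of \cite{CLY}.

\begin{roadmap}
Section \ref{sec:prelim} contains the definitions and basic facts. We prove the affine approximation in Section \ref{sec:flat}, Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Section \ref{sec:rem} concerns removability.
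\end{roadmap}

\section{Preliminaries}\label{sec:prelim}

\subsection{Carnot groups}
Let $\G$ be a Carnot group with Lie algebra $\fg=\fv_1\oplus\fv_2\oplus\cdots$, identity $0$, dilations $\delta_r$ and homogeneous dimension $Q$. We assume $\dim\fv_1=n+1\ge2$ and fix an orthonormal basis $X,Y_1,\dots,Y_n$ of $\fv_1$. The corresponding first layer coordinates $x:\G\to\R$ and $y:\G\to\R^n$ are homomorphisms. Haar measure is bi-invariant and is denoted by $dq$ or $|\cdot|$.

All homogeneous norms are comparable, and the choice will not matter. We use the Carnot--Carath\'eodory norm $\|\cdot\|$, the metric $d(p,q)=\|q^{-1}p\|$, and its open balls $B(p,r)$.

A \emph{vertical hyperplane} is a subgroup of codimension one containing $[\G,\G]$. We put $\W=\{x=0\}$ and $\W_c=\{x=c\cdot y\}$ for $c\in\R^n$. These subgroups are normal. Each point factors as $p=\Pi(p)e^{x(p)X}$ with $\Pi(p)\in\W$ and $\|\Pi(p)\|\le2\|p\|$. In these coordinates $dq=dw\,dx$, where $dw$ is Haar measure on $\W$. The map $v\mapsto\bar v=ve^{(c\cdot y(v))X}$ carries $dw$ to a Haar measure on $\W_c$. For bounded $c$, this measure is a constant multiple of Euclidean area in exponential coordinates, with constant comparable to $1$.

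\begin{lemma}\label{lem:dich}
If $\G$ is not hypergenerated, then $\He^1$ is a graded quotient of $\G$.
\end{lemma}

\begin{proof}
Let $\fv_1=P\oplus\R V$, and let $\mathfrak p$ be the Lie algebra generated by $P$. If $[P,P]=\fv_2$, then $[V,P]\subset\mathfrak p$, and so $[V,\mathfrak p]\subset\mathfrak p$. Thus $\mathfrak p+\R V=\fg$ and $\mathfrak p\supset[\fg,\fg]$. Hence there are a hyperplane $P$ and a functional $\xi\ne0$ on $\fv_2$ that vanishes on $[P,P]$. The form $\xi([\cdot,\cdot])$ on $\fv_1$ is nonzero and vanishes on a hyperplane, so it has rank $2$. Now divide $\fg$ by the sum of the radical of this form, $\ker\xi$, and the layers $\fv_k$, $k\ge3$.
\end{proof}

\subsection{Kernels and singular integrals}\label{sec:ker}
\begin{definition}
A function $K:\G\setminus\{0\}\to\R^d$ is a \emph{$\beta$-CZ kernel} if $|K(p)|\lesssim\|p\|^{1-Q}$ and
\begin{equation}\label{eq:holder}
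|K(ph)-K(p)|+|K(hp)-K(p)|\lesssim\frac{\|h\|^\beta}{\|p\|^{Q-1+\beta}}\qquad\text{for }\|h\|\le\|p\|/2 .
\end{equation}
It satisfies \emph{AB} if its integrals over $\W'\cap\{r<\|w\|<R\}$, with respect to Euclidean area, are bounded uniformly in $0<r<R$ and in the vertical hyperplane $\W'$.
\end{definition}

In \cite{CLZ} only the first difference in \eqref{eq:holder} is controlled. Since $\|p^{-1}hp\|\lesssim\|h\|^{1/s}\|p\|^{1-1/s}$ for $\|h\|\le\|p\|$, this implies \eqref{eq:holder} with exponent $\beta/s$. Also, AB is stated there with smooth cutoffs. By the size bound, changing the cutoff or the norm changes the integrals by $O(1)$. Inversion preserves each $\W'$ and its measure, so $K^*(p)=K(p^{-1})$ is a $\beta$-CZ kernel satisfying AB whenever $K$ is.

A Radon measure $\mu$ is \emph{$(Q-1)$-upper regular} if $\mu(B(p,r))\lesssim r^{Q-1}$. The SIO of $K$ is \emph{bounded in $L^2(\mu)$} if the operators
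\[
T_{\mu,\ve}h(p)=\int_{\|q^{-1}p\|>\ve}K(q^{-1}p)h(q)\,d\mu(q)
\]
are bounded uniformly in $\ve>0$. If $\mu$ is area on $\W'$, then $T_{\mu,r}-T_{\mu,R}$ is a convolution operator. Testing it on the indicators of large balls shows that its norm is at least the modulus of the integral of its kernel. So uniform bounds on vertical hyperplanes imply AB.

\subsection{Intrinsic graphs}
For $\phi:\W\to\R$ let
\[
\Phi(w)=we^{\phi(w)X},\qquad\Sigma=\Phi(\W),\qquad\sigma=\Phi_\#(dw),\qquad u=x-\phi\circ\Pi,\qquad f=\one_{\{u>0\}} .
\]
For $p\in\Sigma$, the set $p^{-1}\Sigma$ is the graph of $\phi_p(v)=\phi(\Pi(pv))-x(p)$. The map $v\mapsto\Pi(pv)$ is a measure preserving homeomorphism of $\W$. Therefore
\begin{equation}\label{eq:param}
\int h(p^{-1}q)\,d\sigma(q)=\int_\W h\big(ve^{\phi_p(v)X}\big)\,dv .
\end{equation}
The function $\phi$ is \emph{intrinsically differentiable} if for every $p\in\Sigma$ there is $G(p)\in\R^n$ with
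\[
\phi_p(v)=G(p)\cdot y(v)+o(\|v\|)\qquad\text{as }v\to0.
\]
Such a $\phi$ is continuous, and its \emph{intrinsic gradient} is $\nabla^\phi\phi=G\circ\Phi$.

\begin{definition}
A \emph{modulus} is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We write $\phi\in C^{1,\omega}(\W)$ if $\phi$ is intrinsically differentiable, $G$ is bounded, and $|G(p)-G(q)|\lesssim\omega(d(p,q))$ for $p,q\in\Sigma$.
\end{definition}

The H\"older condition of \cite{CLZ} reads $|G(p)-G(q)|\lesssim\|\Pi(p^{-1}q)\|^\alpha$, and so it implies ours with $\omega(r)=r^\alpha$. Until the end of Section \ref{sec:main} we fix $\phi\in C^{1,\omega}(\W)$ and $L\ge\sup|G|$, and implicit constants may depend on $\G$, $s$ and $L$.

We will use the following elementary inequality. Let $\gamma$ be a horizontal curve from $0$ to $h$ with velocity $V(t)\in\fv_1$, and let $A'$ be an open set containing $q\gamma(t)$ for all $t$ and all $q\in A$. Then
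\begin{equation}\label{eq:path}
\int_A|f(qh)-f(q)|\,dq\le\int|V(t)f|(A')\,dt,
\end{equation}
provided the horizontal derivatives of $f$ are measures. This follows from the right invariance of Haar measure, after mollifying $f$.

\begin{lemma}\label{lem:basic}
In the sense of distributions, $Xf=\sigma$ and $Y_if=-G_i\sigma$. Moreover, $\sigma(B(p,r))\approx r^{Q-1}$ for $p\in\Sigma$ and $r>0$.
\end{lemma}

\begin{proof}
The first identity is Fubini's theorem. For $V=aX+b\cdot Y$ and $p\in\Sigma$ we have $u(pe^{tV})=t(a-G(p)\cdot b)+o(t)$. Suppose $a>G\cdot b$ on $\Sigma\cap O$, with $O$ open. Along any segment in $O$ with direction $V$, the continuous function $u$ passes from negative to positive values at each of its zeros. So it has at most one zero, and $f$ is non-decreasing on the segment. Thus $Vf\ge0$ in $O$. With $V=aX\pm Y_i$ this gives
\[
-\big(\sup\nolimits_{\Sigma\cap O}G_i\big)\sigma\le Y_if\le-\big(\inf\nolimits_{\Sigma\cap O}G_i\big)\sigma\quad\text{in }O .
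\]
The second identity follows because $G$ is continuous.

The upper bound for $\sigma$ follows from \eqref{eq:param}. For the lower bound, let $\mathcal S$ be the semigroup generated by the $e^V$ with $a>L|b|$. By the above, $f=1$ on $p\mathcal S$ and $f=0$ on $p\mathcal S^{-1}$. Choose a basis of $\fv_1$ in the cone $\{a>L|b|\}$. Some polynomial map $(t_1,\dots,t_m)\mapsto e^{t_1V_1}\cdots e^{t_mV_m}$, with the $V_j$ taken from this basis, has an image with interior \cite[Lemma 1.40]{FS}. It then has full rank on a dense set, and in particular at a point with all $t_j>0$. So the dilation invariant set $\mathcal S$ has interior. Consequently both $\{f=1\}$ and $\{f=0\}$ have measure $\gtrsim r^Q$ in $B(p,r)$, and \eqref{eq:path} gives
\[
r^{2Q}\lesssim\int_{B(0,2r)}\int_{B(p,r)}|f(qh)-f(q)|\,dq\,dh\lesssim r^{Q+1}\sigma(B(p,3r)).\qedhere
\]
\end{proof}

\begin{example}\label{ex:engel}
Write the points of the Engel group as $\exp(x_1X+x_2[Y,X]+x_3[Y,[Y,X]])e^{yY}$, where the first three vectors commute. Then $Y=\partial_y$ and $X=\partial_1+y\partial_2+\frac12y^2\partial_3$. For $t>0$, the surface $\{x_1+tx_3=0\}$ is a smooth intrinsic graph with $G\equiv0$; see \cite[Section 7.4]{AKL}. On $\{y=0\}$ it is given by $\phi=-tx_3$. Letting $t\to\infty$, we see that the $C^{1,\alpha}$ constants control neither the pointwise distance to the tangent plane nor the intrinsic Lipschitz constant.
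\end{example}

\section{Affine approximation on average}\label{sec:flat}

For $p\in\Sigma$, $c\in\R^n$ and $r>0$ define
\[
\Theta_c(p,r)=r^{1-Q}\int_{\W\cap B(0,r)}\min\Big\{1,\frac{|\phi_p(v)-c\cdot y(v)|}{r}\Big\}\,dv .
\]
Clearly $\Theta_c\lesssim1$ and $|\Theta_c-\Theta_{c'}|\lesssim|c-c'|$. The goal of this section is the following estimate.

\begin{proposition}\label{prop:flat}
Let $p_0\in\Sigma$, $\varrho>0$ and $|c|\le L$, and suppose that $\int_{B(p_0,4\varrho)}|G-c|^2\,d\sigma\le\ve^2\varrho^{Q-1}$. Then for every integer $N\ge1$,
\[
\frac1N\sum_{i=N}^{4N}\varrho^{1-Q}\int_{B(p_0,\varrho)}\Theta_c(p,2^{-i}\varrho)\,d\sigma(p)\lesssim\ve+\Big(\frac{\ve}{\sqrt N}\Big)^{1/s}+2^{-N/s}.
\]
If $\G$ is hypergenerated, the middle term can be omitted.
\end{proposition}

We begin with a family of tilted metrics. Fix $0<g\le1$. For $c\in\R^n$ put
\[
V_0^c=gX,\qquad V_i^c=Y_i+c_iX\quad(1\le i\le n).
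\]
Let $d_c$ be the Carnot--Carath\'eodory metric for which these vectors are orthonormal, and let $B_c(p,r)$ be its balls. Comparing the lengths of horizontal vectors gives
\begin{equation}\label{eq:compare}
d\le(1+|c|)\,d_c,\qquad d_c\le\big(1+|c-c'|/g\big)\,d_{c'} .
\end{equation}
Since $|B_c(p,r)|=r^Q|B_c(0,1)|$, these metrics are doubling uniformly in $c$ and $g$. By Lemma \ref{lem:basic},
\begin{equation}\label{eq:Vf}
V_0^cf=g\sigma,\qquad V_i^cf=(c_i-G_i)\sigma .
\end{equation}

Let $\F$ be the free Carnot group of step $s$ with generators $\tilde V_0,\dots,\tilde V_n$, and let $\pi_c:\F\to\G$ be the homomorphism with $\tilde V_i\mapsto V_i^c$. Horizontal curves lift, so $\pi_c$ maps $B_\F(0,r)$ onto $B_c(0,r)$.

\begin{lemma}\label{lem:lift}
If $z\in[\G,\G]$ and $|c|\le L$, then $d_c(0,z)\lesssim g^{1/s-1}\|z\|$.
\end{lemma}

\begin{proof}
For $g=1$ we have $z=\pi_c(h)$ with $\|h\|\lesssim\|z\|$. Here $h\in[\F,\F]$, because $\pi_c$ is bijective on the first layer. For general $g$, replace $h$ by its image under the automorphism that divides $\tilde V_0$ by $g$ and fixes the other generators. A nonzero bracket of length $k\ge2$ contains $\tilde V_0$ at most $k-1$ times. So this automorphism multiplies the norm of $h$ by at most $C\max_{k\le s}g^{-(k-1)/k}=Cg^{1/s-1}$.
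\end{proof}

\begin{lemma}\label{lem:div}
There is $C_1\ge1$ with the following property. For each $h\in B_\F(0,1)$ there are functions $k_0,\dots,k_n$ supported in $B_\F(0,C_1)$ such that $\|k_i\|_1\le C_1$, $\|k_i(\cdot\,a)-k_i\|_1\le C_1\|a\|^{1/2}$ for $a\in\F$, and
\[
F(h)-F(0)=\sum_i\int_\F k_i\,\tilde V_iF\qquad\text{for all smooth }F .
\]
\end{lemma}

\begin{proof}
Every test function with integral zero has the form $\sum_i\tilde V_i\theta_i$, where the $\theta_i$ are test functions with controlled supports and derivatives. Indeed, write it as a Euclidean divergence and expand the vector field in a left invariant frame. The fields of this frame are divergence free and are combinations of products of the $\tilde V_i$.

Fix a test function $\psi$ with integral $1$. Let the subscript $(k)$ denote the $L^1$ normalized dilate at scale $2^{-k}$. If $\psi_{(1)}-\psi=\sum_i\tilde V_i\theta_i$, then by telescoping the Dirac mass at $0$ equals
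\[
\psi+\sum_i\tilde V_i\theta_i',\qquad\text{where }\theta_i'=\sum_{k\ge0}2^{-k}(\theta_i)_{(k)} .
\]
We have $\|\theta'_i(\cdot\,a)-\theta'_i\|_1\lesssim\sum_k2^{-k}\min\{1,2^k\|a\|\}\lesssim\|a\|^{1/2}$. Translate this representation on the left by $h$ and subtract. It remains to apply the first observation to $\psi(h^{-1}\cdot)-\psi$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:vert}
There is $\eta_0>0$ with the following property. Suppose that $0\in\Sigma$, $|c_0|\le L$, $0<g\le1$ and $\int_{B(0,4)}|G-c_0|^2\,d\sigma\le\ve^2$. If $z_1,\dots,z_M\in[\G,\G]$ and $\|z_j\|\le\eta_0g^{1-1/s}2^{-j}$, then
\[
\sum_{j=1}^M2^j\int_{B(0,3)}|f(qz_j)-f(q)|\,dq\lesssim Mg+\frac{\ve^2}{g}.
\]
\end{lemma}

\begin{proof}
Let $dm_j=2^j|f(qz_j)-f(q)|\one_{B(0,3)}\,dq$. For a small constant $\eta$ and $i\le j$, put $t_j=\eta2^{-j}$ and $t_{ij}=C_1(j-i+2)t_j$. By Lemma \ref{lem:lift}, we can choose $\eta_0$ in terms of $\eta$ so that $z_j\in B_c(0,t_j)$ whenever $|c|\le L$.

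\emph{Step 1: adapted partitions.} We construct nested finite partitions $\cD_0,\cD_1,\dots$ of $B(0,4)$, and we assign a slope to each cell. The partition $\cD_0$ is trivial and has slope $c_0$.

Suppose that $P\in\cD_{i-1}$ has slope $c$. Take a maximal $2^{-i-2}$-separated sequence $(q_l)$ in $(\G,d_c)$ and a radius $\tau\in[2^{-i-2},2^{-i-1}]$. The children of $P$ are the nonempty sets
\[
P\cap B_c(q_l,\tau)\setminus\bigcup_{l'<l}B_c(q_{l'},\tau).
\]
They have $d_c$-diameter at most $2^{-i}$. Call $p\in P$ \emph{$(i,j)$-exposed} if $|d_c(p,q_l)-\tau|\le t_{ij}$ for some $l$. If $\tau$ is chosen uniformly at random, uniform doubling shows that this has probability $O(2^it_{ij})$. So we can fix $\tau$ such that
\begin{equation}\label{eq:thin}
\sum_{j=i}^Mm_j\big(\{p\in P:p\text{ is $(i,j)$-exposed}\}\big)\lesssim\sum_{j=i}^M2^it_{ij}\,m_j(P).
\end{equation}
For a child $P'$, let $G_{P'}$ be the $\sigma$-average of $G$ over $P'$, with $G_{P'}=c$ if $\sigma(P')=0$. The slope of $P'$ is obtained by moving from $c$ towards $G_{P'}$ by the distance $\min\{g,|G_{P'}-c|\}$.

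Let $c_k(p)$ and $G_k(p)$ be the slope and the average of $G$ for the cell of $\cD_k$ containing $p$. Then
\begin{equation}\label{eq:slow}
|c_k|\le L,\qquad|c_k-c_{k'}|\le|k-k'|g .
\end{equation}

\emph{Step 2: good points.} Call $p\in B(0,3)$ \emph{$j$-good} if it is not $(i,j)$-exposed for any $1\le i\le j$. We have $\sum_{i\le j}2^it_{ij}\lesssim\eta$. For small $\eta$, summing \eqref{eq:thin} therefore gives
\begin{equation}\label{eq:half}
\sum_jm_j(\G)\le2\sum_jm_j(\{j\text{-good points}\}).
\end{equation}
If $p$ is $j$-good, then $B_{c_j(p)}(p,C_1t_j)$ lies in the cell of $\cD_j$ containing $p$. Indeed, by \eqref{eq:compare} and \eqref{eq:slow} this ball lies in $B(0,4)$, and also in $B_{c_{i-1}(p)}(p,t_{ij})$ for each $i\le j$. Hence it is not cut at any of the first $j$ generations.

\emph{Step 3: the slopes follow the averages.} Put $e_k=G_k-c_k$. By construction $|e_{k+1}|=(|G_{k+1}-c_k|-g)_+$. Since $(G_k)$ is a martingale with respect to $\sigma|_{B(0,4)}$,
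\[
\int\big(|e_{k+1}|^2+2g|e_{k+1}|\big)\,d\sigma\le\int|G_{k+1}-c_k|^2\,d\sigma=\int|e_k|^2\,d\sigma+\int|G_{k+1}-G_k|^2\,d\sigma .
\]
Summing in $k$ and using orthogonality, we get
\begin{equation}\label{eq:track}
2g\sum_{k\ge1}\int|e_k|\,d\sigma\le\int_{B(0,4)}|G-c_0|^2\,d\sigma\le\ve^2 .
\end{equation}

\emph{Step 4: the estimate in one cell.} Fix $1\le j\le M$ and $P\in\cD_j$ with slope $c$. Let $A$ be the set of $j$-good points of $P$, and let $\xi=\one_A\operatorname{sgn}(f(\cdot\,z_j)-f)$. Write $z_j=\pi_c(\delta_{t_j}h)$ with $\|h\|<1$. Apply Lemma \ref{lem:div} to $F(a)=f(p\,\pi_c(\delta_{t_j}a))$, multiply by $\xi(p)$, and integrate in $p$. This gives
\begin{equation}\label{eq:dual}
m_j(A)=\eta\sum_{i=0}^n\int\Psi^i\,d(V_i^cf),\qquad\Psi^i(q)=\int_\F k_i(a)\,\xi\big(q\,\pi_c(\delta_{t_j}a)^{-1}\big)\,da .
\end{equation}
The properties of $k_i$ imply that $|\Psi^i|\le C_1$ and $|\Psi^i(q)-\Psi^i(q')|\le C_1(d_c(q,q')/t_j)^{1/2}$. In particular $\Psi^i$ is continuous with compact support, so the calculation leading to \eqref{eq:dual} is justified by mollifying $f$. By Step 2, $\Psi^i$ vanishes outside $P$.

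Fix $i$. For $k\ge j$, let $\Psi_k$ be constant on each cell of $\cD_k$ in $P$, and equal there to one of the values of $\Psi^i$ on that cell. Set $\Psi_{j-1}=0$. By \eqref{eq:compare} and \eqref{eq:slow}, these cells have $d_c$-diameter at most $(k-j+2)2^{-k}$. Hence $\Psi_k\to\Psi^i$ uniformly on $P$, and $|\Psi_k-\Psi_{k-1}|\lesssim2^{-(k-j)/3}$. Since $|G_k-c|\le|e_k|+(k-j)g$ on $P$,
\[
\Big|\int_P\Psi^i(G-c)\,d\sigma\Big|=\Big|\sum_{k\ge j}\int_P(\Psi_k-\Psi_{k-1})(G_k-c)\,d\sigma\Big|\lesssim g\sigma(P)+\sum_{k\ge j}2^{-(k-j)/3}\int_P|e_k|\,d\sigma .
\]
By \eqref{eq:Vf} and \eqref{eq:dual}, the right side also bounds $m_j(A)$. We sum over $P$ and $j$, and conclude by \eqref{eq:half} and \eqref{eq:track}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
We may assume that $p_0=0$ and $\varrho=1$. Since $\Theta_c\lesssim1$, we may also assume that $\ve\le1$ and that $N$ is large. Let $r=2^{-i}$ with $N\le i\le4N$. For $p\in\Sigma$ and $v\in\W$,
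\[
\min\{r,|\phi_p(v)-c\cdot y(v)|\}=\int_{-r}^r|f(p\bar ve^{tX})-f(pe^{tX})|\,dt .
\]
For fixed $t$, write $\bar ve^{tX}=e^{tX}h$. The substitution $\bar v\mapsto h$ preserves $\W_c$ and its Haar measure. Also, $(p,t)\mapsto pe^{tX}$ carries $\sigma\otimes dt$ to Haar measure on $\G$. Hence there is $h_i\in\W_c$ with $\|h_i\|\lesssim2^{-i}$ such that
\begin{equation}\label{eq:transl}
\int_{B(0,1)}\Theta_c(p,2^{-i})\,d\sigma(p)\lesssim2^i\int_{B(0,2)}|f(qh_i)-f(q)|\,dq .
\end{equation}

Write $h_i=e^{V}z_i'$, where $V\in P_c:=\operatorname{span}\{V_1^c,\dots,V_n^c\}$, $z_i'\in[\G,\G]$, and $|V|+\|z_i'\|\le C2^{-i}$. By \eqref{eq:path} and \eqref{eq:Vf}, the right side of \eqref{eq:transl} is at most
\[
C\ve+2^i\int_{B(0,3)}|f(qz_i')-f(q)|\,dq .
\]
Take $g=\max\{\ve/\sqrt N,2^{-N}\}$, and let $i_0$ be the least integer with $C2^{-i_0}\le\eta_0g^{1-1/s}$. Then $0\le i_0<N$, because $N$ is large. Apply Lemma \ref{lem:vert} with $z_{i-i_0}=z_i'$ and the other $z_j$ equal to $0$. It gives
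\[
\sum_{i=N}^{4N}2^i\int_{B(0,3)}|f(qz_i')-f(q)|\,dq\lesssim g^{1/s-1}\Big(Ng+\frac{\ve^2}g\Big)\lesssim Ng^{1/s},
\]
which proves the estimate.

If $\G$ is hypergenerated, then $\W_c$ is the image of the free step $s$ group on $n$ generators under the homomorphism sending them to $V_1^c,\dots,V_n^c$. In exponential coordinates this is a graded linear map of constant rank, continuous in $c$. So it has graded right inverses on $\W_c$ that are bounded uniformly for $|c|\le L$. Lifting $h_i$ and projecting a geodesic, we join $0$ to $h_i$ by a curve of length $O(2^{-i})$ with velocity in $P_c$. By \eqref{eq:path} and \eqref{eq:Vf}, the right side of \eqref{eq:transl} is then $O(\ve)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

From now on implicit constants may depend on all the data. By Lemma \ref{lem:basic} and a covering argument, an upper regular measure on $\Sigma$ has a bounded density with respect to $\sigma$. So it suffices to consider $\sigma$ and its restrictions to balls. We may take $K$ to be scalar.

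Let $\psi$ be a Lipschitz function equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Put
\[
K_j(p)=\big(\psi(2^j\|p\|)-\psi(2^{j+1}\|p\|)\big)K(p),\qquad T_jh(p)=\int K_j(q^{-1}p)h(q)\,d\sigma(q).
\]
Sharp truncations, in any homogeneous norm, differ from these smooth ones by at most a multiple of the Hardy--Littlewood maximal function. It is therefore enough to bound the finite sums $S=\sum_{j=j_1}^{j_2}T_j$ uniformly. For measures of compact support we need only $j_1\ge0$, since the remaining part of the kernel is bounded.

We use the $T1$ theorem on the Ahlfors regular space $(\Sigma,d,\sigma)$; see \cite{DJS} and \cite[Chapter VI]{Chr}. It bounds the $L^2$ norm of $S$ in terms of three quantities: the standard kernel constants, the BMO norms of $S1$ and $S^*1$, and the weak boundedness constant. The last is the supremum of $|\langle S\xi_1,\xi_2\rangle|/\sigma(B)$ over balls $B$ and functions $\xi_1,\xi_2$ supported in $B$, with $|\xi_l|\le1$ and $|\xi_l(p)-\xi_l(q)|\le(d(p,q)/r(B))^{\beta/2}$. The kernel constants are uniform by \eqref{eq:holder}. We claim that, for every ball $B=B(p_0,2^{-J})$ with $p_0\in\Sigma$,
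\begin{equation}\label{eq:test}
\int_B\Big|\sum_{j=j_1}^{j_2}T_j1\Big|\,d\sigma\lesssim\sigma(B)\qquad\text{whenever }J\le j_1\le j_2 .
\end{equation}

The claim is sufficient. Indeed, for $j<J$ the oscillation of $T_j1$ on $B$ is $O(2^{(j-J)\beta})$, so \eqref{eq:test} controls the BMO norm of $S1$. The same argument applies to $K^*$. For weak boundedness, the terms with $j<J$ satisfy $|\langle T_j\xi_1,\xi_2\rangle|\lesssim2^{(j-J)(Q-1)}\sigma(B)$. For $j\ge J$ we have $T_j\xi_1=\xi_1T_j1+O(2^{(J-j)\beta/2})$, and \eqref{eq:test} applies again.

To prove the claim, let $|c|\le L$ and $a_j(c)=\int_\W K_j^*(ve^{(c\cdot y(v))X})\,dv$. By AB, the sums of $a_j(c)$ over intervals of indices are bounded uniformly in $c$. For all $q,h\in\G$ we have
\[
|K_j^*(qh)-K_j^*(q)|\lesssim2^{j(Q-1)}\min\{1,2^j\|h\|\}^\beta,
\]
and $\Pi(\supp K_j^*)\subset\overline{B(0,2^{-j})}$. So \eqref{eq:param} and H\"older's inequality give
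\[
|T_j1(p)-a_j(c)|\lesssim\Theta_c(p,2^{-j})^\beta .
\]
We use $c=G(p)$ for all $j\ge0$, and $c=0$ for all $j<0$. Large balls can be covered efficiently by unit balls, so \eqref{eq:test} reduces to the following two estimates:
\begin{align}
\sum_{j\ge J}\int_B\Theta_{G(p)}(p,2^{-j})^\beta\,d\sigma(p)&\lesssim\sigma(B)\qquad(J\ge0),\label{eq:small}\\
\sum_{J\le j<0}\int_B\Theta_0(p,2^{-j})^\beta\,d\sigma(p)&\lesssim\sigma(B)\qquad(J<0).\label{eq:large}
\end{align}
Only the first is needed when $j_1\ge0$. Below, $N$ runs over $1,2,4,\dots$.

\emph{Small scales.} Cover $B\cap\Sigma$ by $O(2^{N(Q-1)})$ balls of radius $\varrho=2^{-J-N}$ centered on $\Sigma$. Apply Proposition \ref{prop:flat} in each of them, with $c$ equal to the value of $G$ at the center and $\ve\approx\omega(2^{-N})$. Replacing $c$ by $G(p)$ changes $\Theta_c$ by $O(\ve)$. By Jensen's inequality, the terms of \eqref{eq:small} with $2N\le j-J\le4N$ contribute at most a constant times
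\[
\bigg(N\omega(2^{-N})^\beta+N\Big(\frac{\omega(2^{-N})}{\sqrt N}\Big)^{\beta/s}+N2^{-N\beta/s}\bigg)\sigma(B).
\]
The middle terms are summable by \eqref{eq:Ds}. In particular they are bounded, so $\omega(2^{-N})^\beta\lesssim N^{\beta/2-s}\le N^{-3/2}$. Thus the first terms are summable as well, and \eqref{eq:small} follows. In the hypergenerated case the middle terms are absent, and the first terms are summable by \eqref{eq:D1}.

\emph{Large scales.} If \eqref{eq:growth} holds, then $\Theta_0(p,2^{-j})\lesssim|j|^{-a}$, and \eqref{eq:large} is immediate. Suppose that \eqref{eq:decay} holds, and let $\varrho=2^{|J|}$. The set where $\|\Pi(p)\|\le\sqrt\varrho$ has $\sigma$-measure $O(\varrho^{(Q-1)/2})$. So Proposition \ref{prop:flat} applies to $B$ with $c=0$ and $\ve\approx|J|^{1/2-s/\beta}$. Summing over $N\le|J|$, we bound the left side of \eqref{eq:large} by a constant times
\[
\big(1+|J|\ve^\beta+|J|^{1-\beta/(2s)}\ve^{\beta/s}\big)\sigma(B)\lesssim\sigma(B).
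\]
In the hypergenerated case the last term is absent, and $\ve\approx|J|^{-1/\beta}$ suffices. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Test kernels}\label{sec:test}
We work in $\F_s$, or in $\F_1=\R^2$, with generators $X,Y$. Fix $\chi\in C_c^\infty(\W)$ with $\chi\ge0$, $\int\chi=1$ and $\supp\chi\subset\{1\le y\le2\}$. Fix a Lipschitz cutoff $\psi_0\ge0$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $0<b\le1$, $\vartheta\in\R$ and $r>0$ put
\begin{gather*}
H(t)=H_{b,\vartheta}(t)=\psi_0(t)\big(\dist(t/b-\vartheta,4\mathbb Z)-\tfrac1{10}\big)_+,\\
k_{H,r}(z)=b^\beta r^{1-Q}\chi(\delta_{1/r}\Pi z)\,H\big(x(z)/y(z)\big).
\end{gather*}
For each $t$, we have $H(t)=0$ for at least a fraction $1/20$ of the phases $\vartheta\in[0,4)$.

The functions $k_{H,1}$ are supported in a fixed compact set not containing $0$, and they are uniformly $\beta$-H\"older in the Euclidean sense. So a sum of terms $\pm k_{H,r}$, with boundedly many radii $r$ in each dyadic interval, is a $\beta$-CZ kernel. The integral of $k_{H,r}$ over a vertical hyperplane is $O(b^\beta)$ and does not depend on $r$. By \eqref{eq:param}, for $p=\Phi(w)$,
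\begin{equation}\label{eq:M}
\int k_{H,r}(p^{-1}q)\,d\sigma(q)=b^\beta\mathcal M_\phi(w,H,r),\qquad\mathcal M_\phi(w,H,r):=\int_\W\chi(v)H\Big(\frac{\phi_p(\delta_rv)}{r\,y(v)}\Big)dv .
\end{equation}

We will construct $\phi$ and a kernel $K=\sum_kK^{(k)}$ satisfying AB. The blocks $K^{(k)}$ are finite sums as above, supported in disjoint annuli around $0$. For a fixed bounded open set $U\subset\W$, the numbers
\[
I(K^{(k)})=\int_U\int K^{(k)}(\Phi(w)^{-1}q)\,d\sigma(q)\,dw
\]
will be positive, with divergent sum. Now truncate between blocks, and test on the indicators of $\Phi(U)$ and of a large ball. This shows that the SIO of $K^*$ is unbounded on a compact part of $\Sigma$.

It suffices to do this in $\F_s$ and in $\R^2$. Indeed, let $\varpi$ be a graded homomorphism of $\G$ onto one of these groups; every $\G$ has one onto $\R^2$. Choose the basis of $\fv_1$ so that $Y_2,\dots,Y_n\in\ker\varpi$, and use $\varpi X,\varpi Y_1$ as generators. Then $(\phi\circ\varpi)_p=\phi_{\varpi p}\circ\varpi$, so $\phi\circ\varpi$ is $C^{1,\omega}$ whenever $\phi$ is. In the definition of $k_{H,r}$, replace $y$ by $y_1$, and $\chi$ by a nonnegative test function whose push-forward under the linear map $\varpi|_\W$ is $\chi$. Then \eqref{eq:M} holds in $\G$, with the right side evaluated at $\varpi(w)$. Finally, replace $U$ by its product with a cube in the kernel of $\varpi|_\W$.

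\subsection{The amplitudes}\label{sec:amp}
If \eqref{eq:D1} or \eqref{eq:Ds} fails, then $\sum_k2^{k\gamma}\omega(e^{-2^k})^\theta=\infty$. Here $(\theta,\gamma)=(\beta,1)$ in the first case, and $(\theta,\gamma)=(\beta/s,1-\beta/(2s))$ in the second. Put
\[
\omega_k=\min\{\omega(e^{-2^{k+1}}),2^{-k\gamma/\theta}\},\qquad\tau_k=\omega_k-\omega_{k+1}\ge0 .
\]
Then $\sum_k2^{k\gamma}\omega_k^\theta=\infty$. Since $\omega_k^\theta\le\sum_{i\ge k}\tau_i^\theta$, also $\sum_k2^{k\gamma}\tau_k^\theta=\infty$. For a large $k_0$, let $\cA$ be the set of $k\ge k_0$ with $2^{k\gamma}\tau_k^\theta\ge k^{-2}$. We obtain
\begin{equation}\label{eq:amp}
\sum_{k\in\cA}2^{k\gamma}\tau_k^\theta=\infty,\qquad2^{k\gamma}\tau_k^\theta\le1,\qquad\sum_{i\ge k}\tau_i\le\omega(e^{-2^{k+1}}),\qquad\tau_k\ge2^{-Ck}\ \ (k\in\cA).
\end{equation}

\subsection{Proof of (i)}
We work in $\R^2$ with $U=(0,1)$, and we define $\phi=\sum_{k\in\cA}\varphi_k$ inductively. Let $\phi^{<k}$ and $\phi^{\le k}$ denote the partial sums. Fix $\psi\in C_c^\infty(0,1)$ with $|\psi'|\le1$ and $\psi'=1$ on some interval.

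Divide $U$ into equal intervals of length $\ell_k\approx e^{-1.3\cdot2^k}$, with left endpoints $y_\nu$. Choose $\vartheta$ so that $H_k=H_{\tau_k,\vartheta}$ vanishes at $(\phi^{<k})'(y_\nu)$ for at least a fraction $1/20$ of the indices $\nu$. On these intervals let $\varphi_k(y)=\tau_k\ell_k\psi((y-y_\nu)/\ell_k)$, and let $\varphi_k=0$ elsewhere.

If $|y-y'|=\varrho\in[e^{-2^{k+1}},e^{-2^k}]$, then
\[
|\phi'(y)-\phi'(y')|\lesssim\sum_{i\ge k}\tau_i+\sum_{i<k}\tau_i\varrho/\ell_i\lesssim\omega(\varrho).
\]
Here we used \eqref{eq:amp}, and concavity in the form $\tau_i\varrho\le e^{-2^{i+1}}\omega(\varrho)$ for $i<k$. Thus $\phi\in C^{1,\omega}$.

Since $|(\phi^{<k})''|\lesssim e^{0.65\cdot2^k}$, the derivative of $\phi^{<k}$ varies by $o(\tau_k)$ on each interval. On the selected intervals, $H_k((\phi^{<k})')$ is therefore $o(1)$, while $H_k((\phi^{\le k})')\ge1/2$ where $\psi'=1$. Hence
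\begin{equation}\label{eq:gain}
\int_U\big[H_k((\phi^{\le k})')-H_k((\phi^{<k})')\big]\,dy\gtrsim1 .
\end{equation}
For $1\le i\le2^k/5$ let $r_i=e^{-2^k-i}$ and $r_i'=e^{-1.4\cdot2^k-i}$, and put $K^{(k)}=\sum_i(k_{H_k,r_i'}-k_{H_k,r_i})$. By Taylor's formula and the bounds $|\varphi_j|\le\ell_j$, the difference quotients of $\phi$ at scale $r_i$ equal $(\phi^{<k})'+O(e^{-2^k/10})$. Those at scale $r'_i$ equal $(\phi^{\le k})'+O(e^{-2^k/10})$. These errors are $o(\tau_k)$, so \eqref{eq:M} and \eqref{eq:gain} give $I(K^{(k)})\gtrsim2^k\tau_k^\beta$.

On a vertical hyperplane, a complete block has integral zero, and any part of a block has integral $O(2^k\tau_k^\beta)=O(1)$. So $K$ satisfies AB, and (i) follows from \eqref{eq:amp}. \qed

\subsection{Adding bumps in $\F_s$}
Let $S_c$ be the automorphism with $X\mapsto X$ and $Y\mapsto Y+cX$. It fixes the central vector $Z=\operatorname{ad}_X^{s-1}Y$. Complete $Z$ to a basis of the Lie algebra of $\W$ consisting of $Y$ and brackets, and let $\zeta(v)$ be the $Z$-coordinate of $v\in\W$. Put $\hat v=S_c^{-1}(ve^{cy(v)X})\in\W$. We choose the support of $\chi$ near a point with $y=3/2$ and $\|e^{\zeta Z}\|=4$, and then a small $c_*\in(0,1/2)$, so that
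\begin{equation}\label{eq:chi}
3.5\le\|e^{\zeta(\hat v)Z}\|\le4.5\qquad\text{for }v\in\supp\chi,\ |c|\le c_* .
\end{equation}
Fix $\psi\in C_c^\infty(\W\cap B(0,2))$ with $0\le\psi\le1$ and $\psi=1$ on $\W\cap B(0,1)$. Fix an open set $U\subset\W\cap\{1/2<\|w\|<1\}$, $U\neq\emptyset$.

We will choose, in this order, large constants $R$ and $R_*$, a small $\kappa$, a large $\rho$, and small $g_0$ and $\ell_0$. In this subsection, $C$ and the implicit constants do not depend on them.

Given $g,\ell\in(0,1]$, we always write
\[
\lambda=g\ell,\qquad b=g^{1/s},\qquad r=\lambda/b .
\]
Let $\phi$ be smooth. We regard $G$ also as a function on $\W$. For $p\in\Sigma$, let $A_p$ be the automorphism with $X\mapsto\lambda X$ and $Y\mapsto\ell(Y+G(p)X)$. Set
\[
F_p(a)=pA_p(a),\qquad u_p=\lambda^{-1}u\circ F_p-x,\qquad P(p,t)=\Pi F_p(\W\cap B(0,t)).
\]
The maps $F_p$ permute the cosets of $e^{\R X}$. The \emph{patch} $P(p,t)$ has measure equal to $t^{Q-1}$ times a number independent of $p$. The function $u_p$ vanishes at $0$, and $Xu_p=0$. Since $Yu=-G$ on $\Sigma$,
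\begin{equation}\label{eq:Yu}
Yu_p(a)=\frac{G(p)-G(F_p(a))}{g}\qquad\text{if }F_p(a)\in\Sigma .
\end{equation}
We call $\phi$ \emph{$(g,\ell)$-flat} if $\|u_p\|_{C^2(B(0,R_*))}\le\kappa$ for all $p\in\Sigma$, the norm being taken in exponential coordinates.

Suppose that $\phi$ is $(g,\ell)$-flat. If $t\le R_*/2$ and $w\in P(p,t)$, then $\Phi(w)=F_p(a_0)$ with $\|a_0\|\le t+1$. For small $\kappa$, \eqref{eq:Yu} gives
\begin{equation}\label{eq:osc}
|G(w)-G(p)|\le g .
\end{equation}
Also $F_{\Phi(w)}(a)=F_p(a_0S_\gamma a)$, with $\gamma=(G(w)-G(p))/g$. Passing through a common point, we obtain the following for $t\le R_*/2$:
\begin{equation}\label{eq:engulf}
P(p,t)\cap P(q,t)\ne\emptyset\ \Longrightarrow\ F_p^{-1}F_q(a)=a_0S_\gamma a\ \text{ with }\|a_0\|\le C_t,\ |\gamma|\le2 .
\end{equation}
In particular, $P(q,t)\subset P(p,C_t')$ in this case.

Take finitely many points $p_\nu\in\Sigma$ such that the patches $P(p_\nu,6)$ are disjoint. Define
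\[
\phi^+=\phi+\lambda\Psi,\qquad\Psi=\sum_\nu\psi\circ\Pi\circ F_{p_\nu}^{-1}.
\]
Objects associated with $\phi^+$ carry the superscript $+$.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] We have $|G^+-G|\le Cg$, with $G^+=G$ outside $\bigcup_\nu P(p_\nu,2)$. Moreover, $\int_{P(p_\nu,2)}(G^+-G)\,dw=0$ for each $\nu$.
\item[(b)] The function $\phi^+$ is $(g,\ell')$-flat if $\ell'\le\ell/\rho$, and $(g',\ell')$-flat if $\ell'\le g'\lambda/\rho$.
\item[(c)] If $|G^+|\le1$, then $|G^+(p)-G^+(q)|\le Cd(p,q)/\lambda$ for $p,q\in\Sigma^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in\Sigma$ we have $\lambda^{-1}u^+\circ F_q-x=u_q-\sum_\nu\psi\circ\Pi\circ F_{p_\nu}^{-1}F_q$. Fix an absolute constant $t$. By \eqref{eq:engulf} and a comparison of measures, at most $C_t$ terms of the sum are nonzero on $B(0,t)$. Each of them has $C^2$ norm at most $C_t$ there.

The point of $\Sigma^+$ above $q$ is $q^+=F_q(e^{t_0X})$ with $0\le t_0\le1$. As in \eqref{eq:Yu}, it follows that $G^+(q^+)=G(q)+g\gamma$ with $|\gamma|\le C$. Since $F^+_{q^+}(a)=F_q(e^{t_0X}S_\gamma a)$, we conclude that
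\begin{equation}\label{eq:reg}
\|u^+_p\|_{C^2(B(0,1))}\le C\qquad\text{for all }p\in\Sigma^+ .
\end{equation}
Adding a single bump changes $f$ by a function of compact support, and the $Y$-derivative of that function has total mass zero. By the identity $Yf=-G\sigma$, this completes the proof of (a).

Passing to the parameters $(g',\ell')$ replaces $u_p^+$ by $(\lambda/\lambda')u_p^+\circ D'$, where $D'$ is the automorphism with $X\mapsto(\lambda'/\lambda)X$ and $Y\mapsto(\ell'/\ell)Y$. Let $t=\max\{\lambda'/\lambda,\ell'/\ell\}$. The map $D'$ contracts the higher layers by a factor at most $t^2$, and $u_p^+$ vanishes at $0$ together with its horizontal derivatives. For small $t$, \eqref{eq:reg} therefore bounds the new $C^2(B(0,R_*))$ norm by $C(R_*)t^2\lambda/\lambda'$. In both cases of (b) we have $t\le1/\rho$ and $t^2\lambda/\lambda'\le1/\rho$. This proves (b) for large $\rho$.

Finally, $\|(A_p^+)^{-1}z\|\le C\|z\|/\lambda$. So (c) follows from \eqref{eq:Yu} and \eqref{eq:reg} if $d(p,q)<\lambda/C$, and it is trivial otherwise.
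\end{proof}

\begin{lemma}\label{lem:lower}
Assume in addition that $|G|\le c_*$ and $g\le g_0$, and that $H=H_{b,\vartheta}$ vanishes at every $G(p_\nu)$. Let $\tilde\phi$ be continuous, with $|\tilde\phi-\phi^+|\le\kappa\lambda$. Then for all $w\in\W$,
\[
\mathcal M_{\tilde\phi}(w,H,r)-\mathcal M_{\tilde\phi}(w,H,Rr)\ge\tfrac14\one_{\bigcup_\nu P(p_\nu,1)}(w)-C(\kappa+b+R^{-1}).
\]
\end{lemma}

\begin{proof}
Let $p=\Phi(w)$ and $c=G(p)$. The automorphism $D=A_p^{-1}S_c\delta_r$ sends $X$ to $b^{-1}X$ and $Y$ to $b^{s-1}Y$. A bracket with $i$ letters $X$ and $j\ge1$ letters $Y$ is multiplied by $b^{(s-1)j-i}$. This factor equals $1$ for $Z$, and it is at most $b$ for the other basis vectors of $\W$. Thus $D$ is bounded on $\W$, and $Dv\to e^{\zeta(v)Z}$ locally uniformly as $b\to0$.

The point of $\tilde\Sigma$ above $w$ is $\tilde p=F_p(e^{t_0X})$, with $|t_0|\le2$. For $v\in\W$ with $\|v\|\le CR$, put
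\[
q=\tilde p\,\delta_r(ve^{cy(v)X})=F_p(e^{t_0X}D\hat v),\qquad w'=\Pi(q)=\Pi(\tilde p\,\delta_rv).
\]
Then $x(q)=\phi(w)+\lambda t_0+rcy(v)$. If $R_*$ is large, flatness gives $x(q)-\phi(w')=u(q)=\lambda(t_0+O(\kappa))$. Hence
\begin{equation}\label{eq:taylor}
\phi(w')-\phi(w)=rcy(v)+O(\kappa\lambda).
\end{equation}
Since $\tilde\phi_{\tilde p}(\delta_rv)=\tilde\phi(w')-\tilde\phi(w)$, we get
\[
m(v):=\frac{\tilde\phi_{\tilde p}(\delta_rv)}{r\,y(v)}=c+b\,\frac{\Psi(w')-\Psi(w)+O(\kappa)}{y(v)} .
\]
For $v\in\supp\chi$ this gives $m(\delta_Rv)=c+O(b/R)$. Therefore $\mathcal M_{\tilde\phi}(w,H,Rr)=H(c)+O(1/R)$.

Next we bound $H(m(v))$ from below for $v\in\supp\chi$. If $\Psi(w)=\Psi(w')=0$, then $H(m(v))\ge H(c)-C\kappa$. Otherwise \eqref{eq:osc} gives $|c-G(p_\nu)|\le2g$ for some $\nu$. Then $H(c)\le Cg/b\le Cb$, and so $H(m(v))\ge0\ge H(c)-Cb$.

Finally, let $w\in P(p_\nu,1)$. Then $F_p(a)=F_{p_\nu}(a_0S_\gamma a)$ with $\|\Pi a_0\|<1$ and $|\gamma|\le1$. As $b\to0$, the point $\Pi F_{p_\nu}^{-1}(q)=\Pi(a_0e^{t_0X}S_\gamma D\hat v)$ converges uniformly to $\Pi(a_0)e^{\zeta(\hat v)Z}$. For small $g_0$, \eqref{eq:chi} therefore gives $w'\in P(p_\nu,6)\setminus P(p_\nu,2)$. So $\Psi(w)=1$ and $\Psi(w')=0$, and
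\[
\frac{G(p_\nu)-m(v)}{b}=\frac1{y(v)}+O(\kappa+b),\qquad\frac12\le\frac1{y(v)}\le1 .
\]
Since $H(G(p_\nu))=0$, it follows that $H(m(v))\ge\frac12-\frac15-O(\kappa+b)\ge\frac14$. Integrating these lower bounds against $\chi$ proves the lemma.
\end{proof}

We now repeat the step $N$ times. Because of the mean zero property in Lemma \ref{lem:step}(a), the gradient needs to move only by $O(\sqrt Ng)$.

\begin{lemma}\label{lem:block}
There is a constant $M\ge2$ with the following property. Let $N\ge1$, $g\le g_0$, $\ell\le\ell_0$ and $\tau=M\sqrt Ng$. Let $\phi$ be $(g,\ell)$-flat, with $|\phi|\le1$ and $|G|\le c_*-\tau$. Then $N$ steps as above, with parameters $(g,\ell\rho^{-j})$ for $0\le j<N$, can be performed so that:
\begin{enumerate}
\item[(a)] the resulting function $\phi'$ equals $\phi$ outside $U$, and $|\phi'-\phi|\le2g\ell$;
\item[(b)] the gradient stays within $\tau$ of $G$ at every point of $\W$ and at every step;
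\item[(c)] there is a kernel $K'=\sum_j(k_{H_j,r_j}-k_{H_j,Rr_j})$ with $I(K')\gtrsim Ng^{\beta/s}$ on the graph of every continuous $\tilde\phi$ with $|\tilde\phi-\phi'|\le\kappa\lambda_{N-1}/2$.
\end{enumerate}
Here $r_j$ and $\lambda_j$ are the values of $r$ and $\lambda$ at step $j$.
\end{lemma}

\begin{proof}
Let $\Xi(t)=\sin^2(\pi(t-t_*)/\tau)$, with $t_*$ chosen so that $\int_U\Xi(G)\,dw\ge|U|/2$. Fix a compact set $U_0\subset U$ with $|U\setminus U_0|\le|U|/8$. Let $G_j$ be the gradient after $j$ steps. At step $j$ we use only centers lying above
\[
E_j=\{w\in U_0:\Xi(G_j(w))\ge1/8\}.
\]
If $\ell_0$ is small, their patches $P(p_\nu,6)$ lie in $U$, and (a) follows.

At such a center, $G_j$ has distance at least $\tau/10$ from $t_*+\tau\mathbb Z$. On $P(p_\nu,2)$, both $G_j$ and $G_{j+1}$ are within $Cg$ of $G_j(p_\nu)$. So if $M$ is large, the gradient at a given point never crosses $t_*+\tau\mathbb Z$. This proves (b). Moreover, on $P(p_\nu,2)$,
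\[
\Xi(G_{j+1})-\Xi(G_j)=\Xi'(G_j(p_\nu))(G_{j+1}-G_j)+O(g^2/\tau^2).
\]
The first term has integral zero by Lemma \ref{lem:step}(a). For large $M$ and all $j\le N$, we get
\[
\int_U\Xi(G_j)\,dw\ge\Big(\frac12-\frac{C}{M^2}\Big)|U|\ge\frac38|U|,\qquad\text{and hence}\qquad|E_j|\ge\frac{|U|}8 .
\]

By averaging over $\vartheta$, choose $H_j=H_{b,\vartheta}$ so that $E_j'=\{w\in E_j:H_j(G_j(w))=0\}$ has measure at least $|E_j|/20$. Take a maximal family of centers above $E_j'$ with disjoint patches $P(p_\nu,6)$. By \eqref{eq:engulf}, the patches $P(p_\nu,C)$ cover $E_j'$. So $\sum_\nu|P(p_\nu,1)|\gtrsim|U|$.

By Lemma \ref{lem:step}(b), the next step can be performed. If $\rho\ge4/\kappa$, then $\tilde\phi$ is within $\kappa\lambda_j$ of the function produced at step $j$. Integrate Lemma \ref{lem:lower} over $U$. If $R$ is large and $\kappa,g_0$ are small, the error term is absorbed, and by \eqref{eq:M} each step contributes $\gtrsim b^\beta=g^{\beta/s}$ to $I(K')$.
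\end{proof}

Each pair $k_{H_j,r_j}-k_{H_j,Rr_j}$ has integral zero on every vertical hyperplane. So the sums of such pairs constructed below satisfy AB.

\subsection{Proof of (ii)}
Start with the zero function. For each $k\in\cA$ in turn, apply Lemma \ref{lem:block} with
\[
\tau=\tau_k,\qquad N=N_k=\Big\lfloor\frac{2^k}{4\log\rho}\Big\rfloor,\qquad g=g_k=\frac{\tau_k}{M\sqrt{N_k}},\qquad\ell=e^{-2^k}.
\]
Let $k_0$ be large. By \eqref{eq:amp}, all the numbers $\lambda_j,r_j,Rr_j$ of block $k$ lie in $[e^{-1.5\cdot2^k},e^{-2^k}]$. If $k'<k$ are in $\cA$, then $e^{-2^k}\le g_ke^{-1.5\cdot2^{k'}}/\rho$. So Lemma \ref{lem:step}(b) supplies the flatness needed to start each block.

The functions converge uniformly to a limit $\phi$, and their gradients converge uniformly to a function $G$ with $|G|\le c_*$. The limit is close enough to the output of each block for Lemma \ref{lem:block}(c) to apply. Thus
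\[
I(K^{(k)})\gtrsim N_kg_k^{\beta/s}\approx2^{k(1-\beta/(2s))}\tau_k^{\beta/s},
\]
and the sum over $\cA$ diverges. It remains to check that $\phi\in C^{1,\omega}(\W)$.

\emph{Differentiability.} Number all the steps consecutively. Let step $j$ have parameters $g_j,b_j,r_j,\lambda_j$ and output $\phi^j$, with gradient $G^j$. Note that $b_j\to0$. Let $r_{j+1}/\rho<\varrho\le r_j/\rho$. By Lemma \ref{lem:step}(b), $\phi^j$ is $(g_j,\ell')$-flat for the $\ell'$ whose associated radius is $\varrho$. For $p$ on its graph, \eqref{eq:taylor} with $t_0=0$ gives
\[
\phi^j_p(v)=G^j(p)y(v)+O(b_j\varrho)\qquad\text{for }\|v\|\le2\varrho .
\]
Also $|\phi-\phi^j|\le2\lambda_{j+1}\le2\rho b_{j+1}\varrho=o(\varrho)$. If $\tilde p=pe^{tX}\in\Sigma$, then $t=o(\varrho)$ and $\phi_{\tilde p}(v)=\phi^j_p(e^{tX}ve^{-tX})+o(\varrho)$. Hence $\phi_{\tilde p}(v)=G(\tilde p)y(v)+o(\varrho)$ for $\|v\|\le\varrho$.

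\emph{The modulus.} Let $p,q\in\Sigma$ and $\varrho=d(p,q)\in[e^{-2^{k+1}},e^{-2^k}]$. We may assume that $\cA$ has elements below $k$; let $k'$ be the largest. Let $\phi'$ be the output of block $k'$, with gradient $G'$, and let $\lambda'$ be the last value of $\lambda$ in that block. By Lemma \ref{lem:block} and \eqref{eq:amp}, on $\W$ we have
\[
|G-G'|\le\omega(\varrho),\qquad|\phi-\phi'|\le\lambda'\omega(\varrho).
\]
So the points of the graph of $\phi'$ above $\Pi p$ and $\Pi q$ are at distance at most $\varrho+2\lambda'\omega(\varrho)$. Lemma \ref{lem:step}(c) gives $|G(p)-G(q)|\lesssim\omega(\varrho)+\varrho/\lambda'$. By concavity and \eqref{eq:amp},
\[
\omega(\varrho)\ge\varrho\,e^{2^{k'+1}}\tau_{k'}\ge\varrho\,e^{1.5\cdot2^{k'}}\ge\varrho/\lambda' .
\]
Thus $\phi\in C^{1,\omega}(\W)$, and $\omega$ is not $\beta$-admissible. \qed

\subsection{Proof of (iii)}
Choose large numbers $t_i$ with $t_{i+1}\ge t_i^3$, and small numbers $\tau_i\le\eta(t_i)$, such that $\tau_i\to0$ and $\tau_i(\log t_i)^{s/\beta-1/2}\to\infty$. For each $i$, apply Lemma \ref{lem:block} to the zero function, with $\tau=\tau_i$, $\ell=\ell_0$ and $N_i=\lfloor\log t_i/(4\log\rho)\rfloor$. This gives a smooth function $\phi^i$ supported in $\overline U$ and a kernel $K^i$, with
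\[
I(K^i)\gtrsim N_i^{1-\beta/(2s)}\tau_i^{\beta/s}\to\infty .
\]
All the numbers $\lambda_j,r_j,Rr_j$ of this block are at least $t_i^{-1/2}$, and they tend to $0$ uniformly as $i\to\infty$. Put
\[
\phi=\sum_it_i\,\phi^i\circ\delta_{1/t_i},\qquad K=\sum_it_i^{1-Q}K^i\circ\delta_{1/t_i}.
\]
In the region $\{t_i/4<\|p\|<2t_i\}$, the graph of $\phi$ coincides with the dilated graph of $\phi^i$. Outside the sets $\delta_{t_i}U$ the gradient vanishes, and on $\delta_{t_i}U$ it is at most $\tau_i\le\eta(\|w\|)$. By Lemma \ref{lem:step}(c), its Lipschitz constant on the $i$th piece is $O(t_i^{-1/2})$. So $\phi\in C^{1,1}(\W)$.

The terms of $K$ are supported in disjoint annuli, so the operator given by the $i$th term of $K^*$ is a difference of two truncations. By scaling, its norm in $L^2(\sigma)$ is $\gtrsim I(K^i)$, which tends to infinity. \qed

\section{Removable sets for Lipschitz harmonic functions}\label{sec:rem}

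A closed set $E\subset\G$ is \emph{removable for Lipschitz harmonic functions} if, for every domain $D$, each locally Lipschitz function on $D$ that is annihilated by the sub-Laplacian in $D\setminus E$ is annihilated by it in $D$. Closed subsets of removable sets are removable.

Let $Q\ge3$, let $\Gamma$ be the fundamental solution of the sub-Laplacian, and let $\mathsf R=\nabla_\G\Gamma$ be the Riesz kernel. We use the following result of \cite[Section 5]{CLZ}, which holds in all Carnot groups and extends a theorem of \cite{CFO}. \emph{Let $\mu\ne0$ be a $(Q-1)$-upper regular measure whose support has locally finite $\mathcal H^{Q-1}$ measure. If the SIO of $\mathsf R$ is bounded in $L^2(\mu)$, then $\supp\mu$ is not removable.}

\begin{proof}[Proof of Corollary \ref{cor:rem}]
The kernel $\mathsf R$ is smooth away from $0$, homogeneous of degree $1-Q$, and odd under $\delta_{-1}$; see \cite[Section 2.2]{CLZ}. So it is a $1$-CZ kernel satisfying AB. By Lemma \ref{lem:basic}, $\sigma$ is comparable to $\mathcal H^{Q-1}|_\Sigma$. If $E\subset\Sigma$ is closed and $\mathcal H^{Q-1}(E)>0$, choose a compact set $E'\subset E$ with $\sigma(E')>0$, and put $\mu=\sigma|_{E'}$. By Theorem \ref{thm:main}, the SIO of $\mathsf R$ is bounded in $L^2(\mu)$. Hence $\supp\mu$ is not removable, and neither is $E$.
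\end{proof}

\end{document}
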